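# Multistage coding over the Z-channel: the three-stage threshold and a square-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_k$ be the supremum of the fractions of adversarial errors that can be corrected at positive rate on the Z-channel by a code with $k$ stages, that is, with $k-1$ uses of noiseless feedback. Classically $\tau_1=1/4$, and Lebedev, Lebedev and Polyanskii determined $\tau_2\approx0.44$. We extend their sharp-transition theorem to every $k$. We determine $\tau_3=0.53944\ldots$ exactly, and we prove that $\tau_k=1-(1+o(1))/\sqrt{2k}$.

## 1. Introduction

On the Z-channel an adversary may turn a transmitted 1 into a 0, but never a 0 into a 1. A *$k$-stage code* of length $n$ has stage lengths $n_1,\dots,n_k$, fixed in advance, with sum $n$. The word sent in a stage may depend on the message and on the outputs of all earlier stages. Let $M_k(n,t)$ be the largest number of messages in such a code that corrects $t$ errors in total. Define
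$$\tau_k=\sup\Big\{\tau:\ \limsup_{n\to\infty}\tfrac1n\log M_k(n,\lfloor\tau n\rfloor)>0\Big\}.$$

### Previous results

- Without feedback, $\tau_1=1/4$ [1, 2]. At error fraction $1/4+\varepsilon$ the largest codes have size $\Theta(\varepsilon^{-3/2})$ [7].
- The main theorem of Lebedev, Lebedev and Polyanskii [6] is
$$\tau_2=\max_{0<w<1}\frac{w+w^3}{1+4w^3}\approx0.44 .$$
- With unrestricted feedback, every fraction $\tau<1$ can be corrected at positive rate, as shown by Deppe, Lebedev, Maringer and Polyanskii [5]. Their scheme uses feedback a number of times linear in $n$.

For fixed $k\ge3$, I know of no published bound beyond $\tau_2\le\tau_k\le1$. Braverman, Efremenko, Kol, Saxena and Zhang [3] studied the analogous question for erasures and bit flips. For erasures the threshold is $1-\Theta(1/k)$.

### New results

The first result expresses $\tau_k$ through a game. Fix a *schedule* $\ell=(\ell_1,\dots,\ell_k)$ of nonnegative reals, and start with $L\ge2$ live messages. Stage $s$ proceeds as follows.

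1. The encoder gives each live message $i$ a *word*, which is a measurable set $x_i\subseteq[0,\ell_s]$.
2. The adversary *keeps* a set $A$ of at least two live messages. The others die.
3. Each $i\in A$ is *charged* $|x_i|-|\bigcap_{j\in A}x_j|$.

The payoff is the second smallest total charge among the messages alive at the end. Let $E_L(\ell)$ be the supremum of the payoffs the encoder can guarantee. For the empty schedule it is 0. It is nonincreasing in $L$, and we put $E_\infty=\lim_L E_L$.

**Theorem 1 (every $k$).** For $k\ge1$ and $\ell'=(\ell_2,\dots,\ell_k)$,
$$E_\infty(\ell)=\sup_{0\le w\le1}\ \inf_{L\ge2}\ \big[\ell_1(w-w^L)+E_L(\ell')\big].\tag{1}$$
Moreover $\tau_k=\max\{E_\infty(\ell):\sum_s\ell_s=1\}$. If $\tau<\tau_k$, then $M_k(n,\lfloor\tau n\rfloor)\ge2^{\Omega(n)}$. If $\tau>\tau_k$, then $M_k(n,\lfloor\tau n\rfloor)$ is bounded independently of $n$.

For $k=2$, this is the optimization problem solved in [6]. Our two main results solve it for $k=3$ and for $k\to\infty$. Put
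$$\rho=\frac2{3\sqrt3},\qquad D=\frac47-\rho,\qquad w_*=\frac{\sqrt{D^2+3D(1-\rho)}-D}{1-\rho},$$
$$a_*=\frac D{w_*^5},\qquad c_*=4\rho+\frac{4D}{w_*}-2 .$$

**Theorem 2 (three stages).**
$$\tau_3=\frac{a_*w_*+\rho+c_*/2}{a_*+1+c_*}=0.53944\ldots$$
The stage lengths can be taken in the ratio $a_*:1:c_*$.

**Theorem 3 (many stages).** As $k\to\infty$,
$$\tau_k=1-\frac1{\sqrt{2k}}+O\big(k^{-2/3}\log k\big).$$

Thus $(1+o(1))/(2\delta^2)$ stages are necessary and sufficient to correct a fraction $1-\delta$ of errors at positive rate. In particular, the positivity result of [5] needs only a bounded number of uses of feedback. We do not give closed forms for individual $k\ge4$, and we do not determine the rate below the threshold.

**Sources of ideas.** Theorem 1 extends the list-decoding and double-counting arguments of [6]. Reduction to boundedly many messages is also used in [3]. Ordering words by weight to obtain linear constraints goes back to Borden [2]. In Section 4 one message sends only zeros, as in the weight algorithm of [5], and we use the multiplicative update of [4].

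## 2. Proof of Theorem 1

Each $E_L$ is homogeneous of degree one in $\ell$. Truncating or padding words shows that it is 1-Lipschitz in each $\ell_s$. The same therefore holds for $E_\infty$.

Say that a code has *margin* $t$ if each output can be produced with fewer than $t$ errors by at most one message. A code with $M$ messages and margin $t$ gives a strategy in the game: after each stage, feed back the intersection of the kept words. Charges are then exactly error counts, so
$$E_M(n_1,\dots,n_k)\ge t.\tag{2}$$

Let $F(\ell)$ be the right side of (1), with $F=0$ for the empty schedule.

**Step 1: $E_\infty\le F$.** Take a strategy for $M^2$ messages that guarantees $E_\infty(\ell)-1/M$. Write the measures of its first-stage words as $\ell_1w_i$ with $w_i\in[0,1]$. Some $M$ of the $w_i$ lie in an interval of length $1/M$. Let $\bar w_M$ be their mean, and pass to a subsequence along which $\bar w_M\to w$.

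Fix $L$ and sample $L$ of these $M$ words with replacement. By Jensen's inequality, their intersection has expected measure at least $\ell_1\bar w_M^L$. A repetition has probability at most $L^2/M$. So some $L$ distinct messages have words meeting in measure at least $\ell_1w^L-o(1)$.

The adversary keeps these messages, charging each at most $\ell_1(w-w^L)+o(1)$. He can then hold the further charges of two of them to at most $E_L(\ell')$. Hence $E_\infty(\ell)\le\ell_1(w-w^L)+E_L(\ell')$ for every $L$.

**Step 2: codes of positive rate.** We prove the following by induction on $k$.

> For every $\ell$ and $\eta>0$ there is $R>0$ such that, for all large $n$, some code with stage lengths $\lfloor\ell_sn\rfloor$ has at least $2^{Rn}$ messages and margin $(F(\ell)-\eta)n$.

The case $k=0$ is vacuous. For $k\ge1$ put $\gamma=\eta/5$. Choose $w$ attaining the supremum in (1) to within $\gamma$. By Step 1 we can choose $L_0\ge2$ with $E_{L_0}(\ell')\le F(\ell')+\gamma$.

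Draw $\lceil2^{Rn}\rceil$ first-stage words with independent Bernoulli($w$) bits. If $R$ is small, Hoeffding's inequality and a union bound give a choice in which any $j$ distinct words, $1\le j\le L_0$, have $(\ell_1w^j\pm\gamma)n$ common ones.

Suppose exactly $L$ words cover the first-stage output. If $L\le1$, nothing more is needed. Otherwise put $j=\min(L,L_0)$. Each of the $L$ candidates has suffered at least $(\ell_1(w-w^j)-2\gamma)n$ errors. It now suffices to continue with a code for these candidates of margin $(E_j(\ell')-2\gamma)n$.

- If $L>L_0$, use the code given by induction for $\ell'$ and $\gamma$, decreasing $R$ if necessary.
- If $L\le L_0$, take a strategy guaranteeing $E_L(\ell')-\gamma$. It has finitely many positions, and each move is described by the measures of at most $2^L$ atoms. Scale these by $n$ and round. After each stage, regard the messages whose words cover the output as kept, stopping if fewer than two remain. A kept message has suffered at least $n$ times its charge, minus $O(1)$, errors.

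This completes the induction.

**Step 3: conclusion.** By (2), monotonicity in $L$ and continuity, Step 2 gives $E_L(\ell)\ge F(\ell)$ for every $L$. This proves (1).

Let $\sigma$ be the maximum of $E_\infty$ on the simplex $\sum\ell_s=1$. For $\tau<\sigma$, Step 2 gives exponentially many messages, after padding to length $n$. Now let $\tau>\sigma$. By Dini's theorem $E_M\to E_\infty$ uniformly on the simplex, so $E_M<\tau$ there for some $M$. A code correcting $\lfloor\tau n\rfloor$ errors has margin $\lfloor\tau n\rfloor+1>\tau n$. By (2), it has fewer than $M$ messages. ∎

## 3. Proof of Theorem 2

Let $\tau_*$ denote the claimed value, and put $\theta_L=\rho+a_*w_*^L=\rho+Dw_*^{L-5}$. The number $w_*$ solves $(1-\rho)w^2=D(3-2w)$, which says that $3\theta_3-2\theta_4=1$. Hence
$$\theta_3=\frac23+\frac{c_*}6,\qquad\theta_4=\frac12+\frac{c_*}4,\qquad\theta_5=\frac47.\tag{3}$$
Numerically,
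$$\rho\approx0.384900,\quad w_*\approx0.697604,\quad a_*\approx1.129015,\quad c_*\approx0.609138,\quad\tau_*\approx0.539442,$$
$$\theta_2\approx0.9343,\quad\theta_6\approx0.5150,\quad\theta_7\approx0.4757,\quad\theta_8\approx0.4482,\quad\theta_9\approx0.4291,\quad\theta_{12}\approx0.3999 .$$
Decimals are used only to verify strict inequalities.

### 3.1 The upper bound

Consider the two-stage game with schedule $(b,c)$. Number the first-stage words so that $|x_0|\le|x_1|\le\cdots$. For $i<j<l$ define
$$P_{ij}=|x_j\setminus x_i|,\qquad T_{ijl}=|x_j|+|x_l|-2|x_i\cap x_j\cap x_l|.$$
If exactly $i,j$ are kept, $P_{ij}$ is the larger charge. If exactly $i,j,l$ are kept, $T_{ijl}$ is the sum of the two largest charges.

**Lemma 4.** A strategy that guarantees payoff $E$ satisfies
$$P_{ij}\ge E-c,\qquad T_{ijl}\ge2E-c\tag{4}$$
for all pairs and triples. Consequently,
$$E_3(b,c)\le\tfrac23b+\tfrac23c,\qquad E_4(b,c)\le\tfrac12b+\tfrac34c,$$
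$$E_5(b,c)\le\tfrac47b+\tfrac12c,\qquad E_\infty(b,c)\le\rho b+\tfrac12c .$$

*Proof.* The bound on $P_{ij}$ holds because the last stage charges at most $c$.

Now keep a triple. Denote its charges by $e_p$ and its last-stage words by $u_p$. The adversary may keep any pair in the last stage. So each pair can be oriented $p\to q$ with $e_q+|u_q\setminus u_p|\ge E$. Every tournament on three vertices contains a path $p\to q\to r$. The sets $u_q\setminus u_p$ and $u_r\setminus u_q$ are disjoint, so
$$2E\le e_q+e_r+c\le T_{ijl}+c .$$

Next, $T_{012}\le|x_1|+|x_2|$ and $|x_i|+P_{ij}\le b$. For three messages this gives $T_{012}+P_{12}\le2b$. For four it gives $T_{012}+P_{12}+P_{23}\le2b$. For five we claim
$$2T_{012}+T_{123}+T_{124}+T_{134}+2T_{234}\le8b .$$
Indeed, let a point lie in $r$ of $x_2,x_3,x_4$, and let $\xi\in\{0,1\}$ indicate whether it lies in $x_1$. It contributes at most
$$2\xi+4r-2\xi\binom r2-4\binom r3\le8 .$$
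Substituting (4) in these three inequalities gives the bounds on $E_3,E_4,E_5$.

Finally, (4) with $b=0$ gives $E_3(c)\le c/2$ for one stage. By (1), $E_\infty(b,c)\le b\max_{0\le v\le1}(v-v^3)+c/2=\rho b+c/2$. ∎

By (1) and Lemma 4, $E_\infty(a,b,c)\le\sup_w\min(f_3,f_4,f_5,f_\infty)$, where
$$f_3=a(w-w^3)+\tfrac23b+\tfrac23c,\qquad f_4=a(w-w^4)+\tfrac12b+\tfrac34c,$$
$$f_5=a(w-w^5)+\tfrac47b+\tfrac12c,\qquad f_\infty=aw+\rho b+\tfrac12c .$$
By (3), at $(a,b,c,w)=(a_*,1,c_*,w_*)$ all four functions equal $\tau_*(a_*+1+c_*)$.

Define $\lambda_3,\lambda_4,\lambda_5$ by the nonsingular linear system
$$\begin{aligned}
\tfrac16\lambda_3+\tfrac14\lambda_4&=\tau_*-\tfrac12,\\
(\tfrac23-\rho)\lambda_3+(\tfrac12-\rho)\lambda_4+(\tfrac47-\rho)\lambda_5&=\tau_*-\rho,\\
3w_*^2\lambda_3+4w_*^3\lambda_4+5w_*^4\lambda_5&=1,
\end{aligned}$$
and put $\lambda_\infty=1-\lambda_3-\lambda_4-\lambda_5$. Solving gives
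$$(\lambda_3,\lambda_4,\lambda_5,\lambda_\infty)\approx(0.107,\ 0.086,\ 0.613,\ 0.193),$$
so all four are positive. The first two equations give
$$\sum_L\lambda_Lf_L=a\,p(w)+\tau_*(b+c),\qquad p(w)=w-\lambda_3w^3-\lambda_4w^4-\lambda_5w^5 .$$
The function $p$ is concave on $[0,1]$, and the third equation says $p'(w_*)=0$. Evaluating at $(a_*,1,c_*,w_*)$ shows that $p(w_*)=\tau_*$. Hence $\min_Lf_L\le\tau_*(a+b+c)$ everywhere, and $\tau_3\le\tau_*$.

### 3.2 The construction

Write $c=c_*$. We prove that
$$E_L(1,c)\ge E:=\theta_L+c/2\qquad\text{for every }L\ge2.\tag{5}$$
Taking $w=w_*$ in (1) then gives $E_\infty(a_*,1,c)\ge a_*w_*+\rho+c/2$, so $\tau_3\ge\tau_*$.

For the last stage we use the following observation. Suppose the live messages have charges $e_0,e_1,\dots$ and receive words $u_0,u_1,\dots$. The payoff is at least $E$ provided that
$$e_j+|u_j\setminus u_i|\ge E\qquad\text{for all }i<j.\tag{6}$$
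Indeed, every kept message except the one of smallest index then ends with charge at least $E$.

**The case $L=2$.** The empty and full words give $E_2(1,c)=1+c$, which suffices.

**The cases $3\le L\le7$.** Suppose the first-stage words satisfy (4), and $s$ messages are kept, with charges $e_0\le e_1\le\cdots$. Put $d_j=\max(E-e_j,0)$, with $d_2=0$ if $s=2$. Apply (4) to the first two and the first three kept messages. Keeping more messages only increases charges, so $d_1+d_2\le c$.

Split $[0,c]$ into sets $U,V$ with $|V|=d_2$, so that $|U|\ge d_1$. If $s\le4$, the first $s$ of the words
$$\varnothing,\quad U,\quad V,\quad U\cup V$$
satisfy (6). If $s\ge5$, split $U$ into $q=\max(2,L-4)$ equal parts $U_i$. Insert $s-4$ of the words $(U\cup V)\setminus U_i$ before the last word. Then (6) holds if $d_2+qd_3\le c$.

In the designs below, no point lies in five first-stage words. So when $s\ge5$, each charge equals the measure of the word. It therefore suffices to check (4) and, for $L\ge5$,
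$$Q:=(E-|x_2|)^++q\,(E-|x_3|)^+\le c.\tag{7}$$

Take $x_0=\varnothing$, and choose the other words as follows.

- **$L=3$.** Take $|x_1|=(1+c)/3$ and $x_2=[0,1]$.
- **$L=4$.** The complements of $x_1,x_2,x_3$ partition $[0,1]$ and have measures $z,z,1-2z$, where $z=\frac12-\frac c4>\frac13$.
- **$L=5$.** Use seven equal parts labelled $\{1\},\{2\},\{3\},\{4\},\{1,2\},\{1,3\},\{1,4\}$. The word $x_i$ consists of the parts whose labels do not contain $i$. Any three nonempty words meet in exactly one part.
- **$L=6,7$.** A point has *type* $(h,r)$ if it lies in $h$ of $x_1,x_2$ and in $r$ of $x_3,\dots,x_{L-1}$. All membership patterns of one type get equal measure. For $L=6$, give the types $(1,2),(2,2),(0,3)$ total measures $\frac45,\frac3{25},\frac2{25}$. For $L=7$, use only type $(1,3)$.

For $L=6$ the relevant values, up to symmetry, are
$$(P_{12},P_{13},P_{34})=\tfrac1{75}(30,26,23),\qquad(T_{012},T_{123},T_{134},T_{345})=\tfrac1{75}(78,79,78,92).$$
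For $L=7$ they are $(\frac12,\frac38,\frac14)$ and $(1,\frac54,1,1)$. Conditions (4) read $\min P\ge\theta_L-c/2$ and $\min T\ge2\theta_L$. The table verifies these and (7).

| $L$ | measures of $x_1,x_2,\dots$ | $\min P$ | $\theta_L-c/2$ | $\min T$ | $2\theta_L$ | $Q$ |
|---|---|---|---|---|---|---|
| 3 | $\frac{1+c}3,\ 1$ | $\frac{2-c}3$ | $\frac{2-c}3$ | $\frac{4+c}3$ | $\frac{4+c}3$ | – |
| 4 | $1-z,\ 1-z,\ 2z$ | $z$ | $z$ | $2-2z$ | $2-2z$ | – |
| 5 | $\frac37,\frac57,\frac57,\frac57$ | $\frac27$ | $0.267$ | $\frac87$ | $\frac87$ | $0.485$ |
| 6 | $\frac{13}{25},\frac{13}{25},\frac{52}{75},\frac{52}{75},\frac{52}{75}$ | $\frac{23}{75}$ | $0.210$ | $\frac{26}{25}$ | $1.030$ | $0.552$ |
| 7 | $\frac12,\frac12,\frac34,\frac34,\frac34,\frac34$ | $\frac14$ | $0.171$ | $1$ | $0.951$ | $0.371$ |

**The cases $L\ge8$.** For $j$ messages there are last-stage words with $|u_l\setminus u_i|\ge\beta_jc$ for all $i<l$, where
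$$\beta_2=1,\quad\beta_3=\beta_4=\tfrac12,\quad\beta_5=\beta_6=\tfrac25,\quad\beta_7=\beta_8=\tfrac3{10},\quad\beta_j=\tfrac14\ \ (j\ge9).$$
To obtain them, make the first word empty and the last word full. Take the words in between from the following families:

- for $j\le4$, two complementary halves;
- for $j\le6$, the unions $\{1,2\},\{3,4\},\{1,3,5\},\{2,4,5\}$ of five equal parts, in this order;
- for $j\le8$, six words such that a random point lies in a uniformly random three of them;
- for $j\ge9$, independent sets of density $1/2$.

In the first stage take $x_0=\varnothing$. Take the other words from a family of $m\ge L-1$ words such that a random point lies in a uniformly random $r$ of them. Put $v=r/m$ and $\pi_j=\binom rj/\binom mj\le v^j$, with $\pi_j=0$ for $j>r$.

If $j$ messages are kept, each of them other than message 0 is charged at least $v-\pi_j$. Place message 0 first if it is kept. By (6), it suffices to show
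$$v-\pi_j+(\beta_j-\tfrac12)c\ge\theta_L\qquad(2\le j\le L).\tag{8}$$
Since $\pi_j$ is nonincreasing, we need only check $j=2,3,5,7$, provided we replace $\beta_7$ by $1/4$ when $L\ge9$. Let $v_0=1/\sqrt3$. The table gives our parameters and lower bounds for the left side of (8).

| $L$ | $(m,r)$ | $j=2$ | $j=3$ | $j=5$ | $j=7$ | $\theta_L$ is below |
|---|---|---|---|---|---|---|
| $8$ | $(7,4)$ | $0.59$ | $0.457$ | $0.51$ | $0.4495$ | $0.4483$ |
| $9,10,11$ | $(10,6)$ | $0.57$ | $0.433$ | $0.51$ | $0.447$ | $0.430$ |
| $\ge12$ | $(L-1,\lceil mv_0\rceil)$ | $0.52$ | see below | $0.45$ | $0.403$ | $0.401$ |

In the last row $v\in[v_0,2/3]$. Its numerical entries follow by evaluating the concave function $v-v^j$ at the two endpoints.

It remains to treat $j=3$ with $m\ge11$. Since $v\in[v_0,2/3]$,
$$v^3-\pi_3=\frac{v(1-v)\,[(3m-4)v-2(1-v)]}{(m-1)(m-2)}\ge\frac{3v^2(1-v)}{m-1}\ge\frac{0.42}m .$$
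Also,
$$\rho-(v-v^3)=(v-v_0)^2(v+2v_0)\le\frac2{m^2}\le\frac{0.19}m .$$
So $v-\pi_3\ge\rho+0.23/m$. Finally, $m(\theta_{m+1}-\rho)=mDw_*^{m-4}$ is below $0.17$ at $m=11$ and decreases from there. This proves (8), hence (5) and Theorem 2. ∎

## 4. Proof of Theorem 3

Throughout this section $k$ is large and $\varepsilon=k^{-1/6}\le1/4$. The notation is independent of Section 3.

The *agreement* $\alpha_i$ of a live message is the elapsed length minus its total charge. In stage $s$ it increases by
$$z_i+\Big|\bigcap_{j\in A}x_j\Big|,\qquad\text{where } z_i=\ell_s-|x_i|.\tag{9}$$
If the total length is $N$, the payoff is at least $N-\delta$ exactly when at most one surviving message has agreement above $\delta$.

### 4.1 The adversary

Let $\sum\ell_s=1$ and $m=\lceil(1+\varepsilon)\sqrt{2k}\rceil$. Suppose a strategy for $m+2$ messages guarantees $1-\delta$. At every reachable position, at most one live message has agreement above $\delta$, since otherwise the adversary could keep two such messages to the end. Consider the potential
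$$S=\sum_{i\text{ live}}(\delta-\alpha_i)^+ .$$
It starts at $(m+2)\delta$, is nonnegative, and never increases.

Suppose $j+2\ge3$ messages are live and the encoder has chosen the words for stage $s$. Let $p$ maximize $\alpha_i+z_i$. Keeping everyone is legal, so $\alpha_i+z_i\le\delta$ for all $i\ne p$. Put
$$Z=\sum_{i\ne p}z_i,\qquad g=\Big|\bigcap_{i\ne p}x_i\Big|\ge\ell_s-Z .$$

- Keeping everyone lowers $S$ by at least $Z$.
- Dropping only $p$ lowers $S$ by at least $Z+jg$, because at least $j$ of the $j+1$ survivors still have agreement at most $\delta$.

Let the adversary drop $p$ with probability $1/j$, and otherwise keep everyone. The expected decrease of $S$ is at least $Z+g\ge\ell_s$.

The number of stages needed to reach two messages is distributed as $G=G_1+\dots+G_m$, where the $G_j$ are independent geometric variables with means $j$. Therefore
$$(m+2)\delta\ \ge\ \mathbb E\sum_{s\le\min(G,k)}\ell_s\ \ge\ \Pr(G\ge k).$$
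We have $\mathbb EG\ge m^2/2\ge(1+2\varepsilon)k$ and $\operatorname{Var}G\le m^3$. Chebyshev's inequality gives $\Pr(G<k)\le m^3/(2\varepsilon k)^2=O(\varepsilon)$. By Theorem 1,
$$1-\tau_k\ge\frac{1-O(\varepsilon)}{\sqrt{2k}}.\tag{10}$$

This argument is unchanged if each stage length may depend on earlier outputs, with the total length fixed. So Theorem 3 also holds in that more permissive model.

### 4.2 The schedule and a one-stage inequality

Define
$$t_s=\varepsilon^{-4}+2s,\qquad\ell_s=\frac{1-2\varepsilon}{\sqrt{t_s}}\le\varepsilon^2,\qquad\phi_s(x)=\frac x{\sqrt{x^2+t_s}} .$$
Comparison with an integral gives
$$(1-O(\varepsilon))\sqrt{2k}\le N:=\sum_{s=1}^k\ell_s\le\sqrt{2k}.\tag{11}$$
Our goal is to keep all agreements but one below $1+o(1)$. Informally, $\phi_s(x)$ is the allowance that a message with $x$ live messages ahead of it should still have after stage $s$.

Fix a stage $s$ and write $t=t_s$. For integers $x\ge1$ put
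$$d(x)=\phi_{s-1}(x)-\phi_s(x),\qquad e(x)=\phi_s(x)-\phi_s(x-1).$$
Differentiating $x/\sqrt{x^2+t}$ in $t$ and in $x$ gives
$$\frac x{(x^2+t)^{3/2}}\le d(x)\le\frac1{t_{s-1}},\qquad\frac t{(x^2+t)^{3/2}}\le e(x)\le\frac1{\sqrt t}.\tag{12}$$

**Lemma 5.** If $\nu_1,\dots,\nu_J\ge1$ have sum $V$, then
$$\sum_x\nu_xd(x)+\frac1V\sum_x\nu_xe(x)\ge\frac1{\sqrt t}-\frac1t .$$

*Proof.* Put $\gamma=(J^2+t)^{-1/2}$, so that $\sum_xe(x)=\phi_s(J)=J\gamma$. By (12) and $V\ge J\ge x$,
$$Vd(x)+e(x)\ge xd(x)+e(x)\ge(x^2+t)^{-1/2}\ge\gamma .$$
So the brackets below are nonnegative, and the left side of the lemma equals
$$\gamma+\sum_x\nu_x\Big[d(x)+\frac{e(x)-\gamma}V\Big]\ \ge\ \gamma+\sum_x\Big[d(x)+\frac{e(x)-\gamma}V\Big]=\gamma+\sum_xd(x).$$
The function $f(x)=x(x^2+t)^{-3/2}$ is unimodal on $[0,\infty)$ and at most $1/t$. Hence
$$\sum_{x=1}^Jd(x)\ge\int_0^Jf(x)\,dx-\frac1t=\frac1{\sqrt t}-\gamma-\frac1t .\qquad∎$$

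**Lemma 6.** Let $\mu_1,\dots,\mu_J>0$ have sum $W$. There are $g\ge0$ and $0\le z_x\le\varepsilon/J$ with $g+\sum_xz_x=\ell_s$ and
$$Wg\le\sum_x\mu_xe(x),\qquad\sum_x\mu_xz_x\le\sum_x\mu_xd(x)+\frac{2\varepsilon W}{t_{s-1}}.\tag{13}$$

*Proof.* Put $g=\min\{\ell_s,\ W^{-1}\sum\mu_xe(x)\}$ and $K=\lceil\varepsilon J\rceil$. Set $z_x=(\ell_s-g)/K$ on $K$ indices of smallest weight, and $z_x=0$ elsewhere. Only the second inequality in (13) needs proof, and we may assume $g<\ell_s$.

Scale the weights so that the $K$-th smallest is 1. Put $\nu_x=\max(\mu_x,1)$ and $V=\sum\nu_x\ge\max(W,J)$. Fewer than $\varepsilon J$ weights are below 1. Therefore $\sum(\nu_x-\mu_x)\le\varepsilon J$ and $W\ge J/2$. By (12),
$$g\ge\frac1V\sum\mu_xe(x)\ge\frac1V\sum\nu_xe(x)-\frac\varepsilon{\sqrt t}.$$
Using $1/t\le\varepsilon/\sqrt t$ and Lemma 5, we get
$$\sum\mu_xz_x\le\ell_s-g\le\frac1{\sqrt t}-\frac1t-\frac1V\sum\nu_xe(x)\le\sum\nu_xd(x)\le\sum\mu_xd(x)+\frac{\varepsilon J}{t_{s-1}} .$$
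Since $J\le2W$, this proves (13). ∎

### 4.3 The encoder for at most $k^2$ messages

For $2\le L\le\infty$ put
$$A_L(s)=\ell_s+\dots+\ell_k-E_L(\ell_s,\dots,\ell_k),\qquad A_L(k+1)=0 .$$

**Lemma 7.** Uniformly in $2\le L\le k^2$ and $s_0$, we have $A_L(s_0)\le1+O(\varepsilon\log k)$.

*Proof.* Fix an order of the messages. The *rank* of a live message is the number of live messages before it. Call the message of rank 0 the *leader* and the others *followers*. Each follower carries a weight, initially 1.

*The strategy.* In stage $s\ge s_0$, let the followers of ranks $1,\dots,J$ have weights $\mu_1,\dots,\mu_J$. Take $g$ and $z_x$ from Lemma 6, and choose disjoint intervals $I_x\subseteq[0,\ell_s]$ of lengths $z_x$. The leader gets the empty word. The follower of rank $x$ gets $[0,\ell_s]\setminus I_x$.

Let $\chi=1$ if the adversary drops the leader, and $\chi=0$ otherwise. Put
$$p_x=z_x+\chi g,\qquad q_x=d(x)+\chi e(x).$$
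Multiply each weight $\mu_x$ by $1+(p_x-q_x)/(2\varepsilon)$. Then discard the weights of the messages that are no longer followers. Both $p_x$ and $q_x$ lie in $[0,2\varepsilon^2]$, so each factor lies in $[1-\varepsilon,1+\varepsilon]$.

*The weights stay small.* By (13), for either value of $\chi$, the total weight grows by a factor at most $1+1/t_{s-1}\le1+1/s$. So every final weight is at most $k^2(k+1)$.

Fix a message that is a follower at the end. It was a follower throughout. Write $p^{(s)},q^{(s)}$ for its values in stage $s$. Since $\ln(1+y)\ge y-\varepsilon|y|$ for $|y|\le\varepsilon$, the bound on its weight gives
$$(1-\varepsilon)\sum_sp^{(s)}\le(1+\varepsilon)\sum_sq^{(s)}+2\varepsilon\ln\big(k^2(k+1)\big).$$
Let its ranks before and after stage $s$ be $x$ and $x'$. Then $x'\le x-\chi$, so
$$q^{(s)}=\phi_{s-1}(x)-\phi_s(x-\chi)\le\phi_{s-1}(x)-\phi_s(x').$$
These bounds telescope to $\sum_sq^{(s)}\le1$. Thus $\sum_sp^{(s)}\le1+O(\varepsilon\log k)$.

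*The agreement stays small.* If the leader is kept, the intersection in (9) is empty. Otherwise its measure is $g$ plus the sum of $z_x$ over the dropped followers. So if the number of followers changes from $J$ to $J'$, the agreement of our message grows by at most
$$p^{(s)}+\varepsilon\,\frac{J-J'}J .$$
Over all stages, the fractions $(J-J')/J$ sum to at most $\sum_{i\le k^2}1/i=O(\log k)$. Every surviving message except the leader therefore has agreement at most $1+O(\varepsilon\log k)$. ∎

### 4.4 Conclusion

Let $C=1+O(\varepsilon\log k)$ be the bound in Lemma 7. Applying (1) with $w=1-1/k$ gives
$$A_\infty(s)\le\sup_{L\ge2}\big[\ell_s(1-w+w^L)+A_L(s+1)\big].$$
For $L\le k^2$ the bracket is at most $\varepsilon^2+C$. For $L>k^2$ we have $w^L\le e^{-k}\le1/k$, so the bracket is at most $2\ell_s/k+A_\infty(s+1)$. Backward induction on $s$ gives
$$A_\infty(1)\le C+\varepsilon^2+\frac{2N}k=1+O(\varepsilon\log k).$$
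By Theorem 1, homogeneity and (11),
$$1-\tau_k\le\frac{A_\infty(1)}N\le\frac{1+O(k^{-1/6}\log k)}{\sqrt{2k}} .$$
Together with (10), this proves Theorem 3. ∎
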